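# Gibbs samplers for Dirichlet process mixtures mix in polynomial time on the line, but not in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two standard Markov chains for the posterior of a Dirichlet process mixture of unit-variance Gaussians: the marginal Pólya urn sampler and the measure-valued conditional sampler. The base measure lives on a cube of $\mathbb R^d$, and the $n$ observations come from an arbitrary mixing distribution on that cube. For $d=1$, both chains mix from every starting state in a number of steps polynomial in $n$, with one exponent for all mixing distributions. For every $d\ge2$ this is false: for a Baire-generic mixing distribution, the mixing time exceeds every power of $n$ along a subsequence.

**Keywords:** Bayesian nonparametrics; Dirichlet process; Gibbs sampler; measure-valued Markov chains; mixing time; mixture modeling; moment spaces

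## 1. Introduction

Markov chains on probability measures play two roles in Bayesian nonparametrics: they characterize priors and they simulate posteriors. The first role goes back to Feigin and Tweedie [5], and rates for their chain are given in [7, 20]. Favaro, Guglielmi and Walker [4] embedded that chain in a family based on the equation
$$P\overset{\mathrm d}{=}V\sum_{i=1}^nq_i\delta_{Y_i}+(1-V)\tilde P.\tag{1}$$
Here $P$ and $\tilde P$ are Dirichlet processes with parameter $\alpha$ of total mass $a$, $V$ is Beta$(n,a)$, $(q_i)$ is uniform on the simplex, and $(Y_i)$ is a Pólya sequence. The elements on the right are independent. They asked how the rate of convergence depends on $n$. They also linked their chains to mixture models and to Newton's algorithm, which was devised to avoid the cost of posterior simulation. We study that cost, through the chain that (1) generates when the $Y_i$ are the latent variables of $n$ observations.

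To define the chains, let $\Theta=[-M,M]^d$ and let $\alpha$ have a density on $\Theta$ bounded between two positive constants. Let $\Pi$ be the law of the Dirichlet process, $\phi$ the standard normal density, and $f_P=\phi*P$. The observations $x_1,\dots,x_n$ are i.i.d. from $f_{P_0}$, where $P_0$ is any probability measure on $\Theta$. Put
$$k_i(\theta)=\phi(x_i-\theta)/\phi(x_i),\qquad P(g)=\int g\,dP,\qquad L(P)=\prod_{i=1}^nP(k_i).$$
For discrete $P$, draw $Y_i$ independently from $k_iP/P(k_i)$, and let $K(P,\cdot)$ be the law of the partition $\rho$ of $\{1,\dots,n\}$ defined by their ties. The joint posterior is $Z^{-1}L(P)\Pi(dP)K(P,\rho)$. Its marginals are denoted by $\Pi_n$ and
$$\pi(\rho)=\frac{\Gamma(a)}{Z\,\Gamma(a+n)}\prod_{B\in\rho}\Gamma(|B|)\int\prod_{i\in B}k_i\,d\alpha .\tag{2}$$
Given $\rho$, the measure $P$ is distributed as the right side of (1) with $Y_i=\theta_B$ for $i\in B$. The $\theta_B$ are independent, with laws $\alpha_B\propto(\prod_{i\in B}k_i)\alpha$.

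The *conditional sampler* alternates between drawing $\rho$ given $P$ and $P$ given $\rho$. It is the exact scheme behind blocked and slice samplers [9, 24]. The *marginal sampler* [3, 15, 18] picks $i$ uniformly and redraws its block given the partition $\rho^{-i}$ of the other indices. As chains on partitions, both are reversible with nonnegative spectrum. Their Dirichlet forms are $\mathbb E\operatorname{Var}(F\mid P)$ and $n^{-1}\sum_i\mathbb E\operatorname{Var}(F\mid\rho^{-i})$, and we write $\gamma_n^{\rm con}$ and $\gamma_n^{\rm mar}$ for their spectral gaps.

Petrone, Roberts and Rosenthal [19] proved uniform ergodicity of Pólya urn samplers and left sharper general bounds as an open problem. For finite mixtures there are slow-mixing examples [22], polynomial bounds for a Metropolis chain on a two-component power posterior [16], scaling limits in the prior case [1], and mean-field results for multinomial models [10]. The cost of one slice iteration is bounded in [6]. We know of no published result deciding whether the mixing time is polynomial for a general $P_0$. The obstacle is that the data can resolve a growing number of moments of $P_0$, so an argument that loses a power of $n$ for each atom cannot succeed.

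We show that a polynomial bound holds for all $P_0$ if and only if $d=1$. The positive part uses the flow method [21] and classical moment geometry [2, 11]. The product structure that we exploit is familiar from Jacobi matrix models [12], whose link with the Dirichlet process is established in [17]. The comparison of Gaussian mixtures through moments follows [25], and the negative part uses shrinking clusters of atoms in the spirit of [8].

Section 2 treats the line and Section 3 treats higher dimensions. Section 4 contains concluding remarks. The longer technical proofs are in the Appendix.

## 2. Polynomial mixing on the real line

**Theorem 1.** *Let $d=1$ and $b>0$. There are $C$ and $n_0$, depending only on $\alpha$ and $b$, with the following property. For every $P_0$ and $n\ge n_0$, with probability at least $1-n^{-b}$,*
$$\min(\gamma^{\rm con}_n,\gamma_n^{\rm mar})\ge n^{-C}.$$
*On the same event, for every starting state and every $\varepsilon\in(0,1)$, both samplers are within total variation distance $\varepsilon$ of the posterior after $n^C\log(2/\varepsilon)$ steps.*

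We use two standard tools. The first concerns a finite reversible chain with nonnegative spectrum. Its conductance $\Phi$ is the minimum over $\mathcal A$ of the stationary flow from $\mathcal A$ to $\mathcal A^c$, divided by $\pi(\mathcal A)\wedge\pi(\mathcal A^c)$. Then $\Phi^2/2\le\gamma\le2\Phi$, the distance to stationarity after $m$ steps is at most $e^{-m\gamma}/\min\pi$, and the mixing time is at least $(\gamma^{-1}-1)\log2$ [14].

The second is the Mecke formula [13] for the gamma process, whose normalization has law $\Pi$ and is independent of the total mass. The expected sum over tuples of distinct atoms equals an integral in which each atom has intensity $s^{-1}e^{-s}ds\,\alpha(d\theta)$ and the remainder is an independent gamma process.

In this section and in Appendices A.1–A.2, $n$ is large, $c$ and $C$ are positive constants, and $\Lambda$ denotes a quantity $\exp(C\sqrt{\log n})$. All three may change from line to line. Fix $T=C_*\sqrt{\log n}$, with $C_*\ge3$ so large that $\max|x_i|\le T$ with probability at least $1-n^{-b}/2$, and work on this event. On $\Theta$ we then have $\Lambda^{-1}\le k_i\le\Lambda$ and $|k_i'|\le\Lambda$. Cauchy's estimate on discs of radius $\sqrt{\log n}$ gives
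$$|k_i^{(j)}|/j!\le n^{C_0}(\log n)^{-j/2},\qquad j\ge0.\tag{3}$$
Set $\epsilon=n^{-4}$, $N=\lceil C_1\log n/\log\log n\rceil$ and $D=2N-1$, with $C_1$ so large that
$$n^{C_0}(2M/\sqrt{\log n})^N\le\epsilon.\tag{4}$$
We shall often use that $(CD)^D$ is bounded by a power of $n$.

As an argument of $L$ or $K$, a finite measure is identified with its normalization. Consider $\sum s_j\delta_{\theta_j}$ and $\sum s'_j\delta_{\theta'_j}$, each with distinct locations and total mass in $[1/2,3]$, zero weights being allowed. Call them *neighbours* if $\sum|s_j-s_j'|+\max|\theta_j-\theta_j'|\le n^{-2}$. By coupling the $n$ allocations, their partition laws are within total variation distance $\Lambda/n$.

For a set $\mathcal A$ of partitions put
$$u=K(\cdot,\mathcal A),\qquad\chi=1\{u\ge1/2\},\qquad\mathcal B=\{1/4\le u\le3/4\}.$$
If $\chi$ differs at two neighbours, then both lie in $\mathcal B$.

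Let $\nu_k$ be the measure on $k$-atom probabilities $\sum p_j\delta_{\theta_j}$ induced by
$$\frac1{k!}\,\frac{dp_1\cdots dp_{k-1}}{p_1\cdots p_k}\prod_{j=1}^k\alpha(d\theta_j).$$
Let $\nu^\eta$ be $\sum_k\nu_k$ restricted to weights at least $\eta$. Let $\nu^\circ$ be $\nu^\epsilon$ restricted to measures with at most $n$ atoms, all in $[-M+\epsilon,M-\epsilon]$. The first lemma reduces Theorem 1 to an isoperimetric inequality.

**Lemma 1.** *Let $0<\eta\le\epsilon$ and $\Upsilon\ge1$. Suppose that for every $\mathcal A$,*
$$\inf_{t\in\mathbb R}\int|\chi-t|\,L\,d\nu^\circ\le\Upsilon\int_{\mathcal B}L\,d\nu^\eta.\tag{5}$$
*Then the conditional sampler has conductance at least $(\eta/2)^a/(32\Upsilon)$.*

*Proof.* If $\rho$ has $k$ blocks, the Dirichlet integral and (2) give
$$\int LK(\cdot,\rho)\,d\nu_k=\frac{\Gamma(a+n)}{\Gamma(a)\Gamma(n)}Z\pi(\rho)\ge aZ\pi(\rho).$$
Under the normalized integrand, the weights are Dirichlet with the block sizes as parameters, so each is below $\epsilon$ with probability at most $n\epsilon$. The locations have laws $\alpha_B$, whose densities are at most $CnT$. Hence $\int LK(\cdot,\rho)\,d\nu^\circ\ge aZ\pi(\rho)/2$. Multiplying by $|1_{\mathcal A}(\rho)-t|$ and summing, we get
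$$\frac{aZ}2\,\big(\pi(\mathcal A)\wedge\pi(\mathcal A^c)\big)\le\inf_t\int\big(|\chi-t|+u\wedge(1-u)\big)L\,d\nu^\circ\le8\Upsilon\int u(1-u)L\,d\nu^\eta .$$

Now select a finite nonempty set of atoms of $P\sim\Pi$ and write $P=(1-r)P'+r\tilde P$, where $P'$ is the normalized selection. By the Mecke formula, such triples have intensity $\sum_k\nu_k(dP')\,r^{a-1}(1-r)^{-1}dr\,\Pi(d\tilde P)$. At most one selection has $r<\eta/2$ and all weights of $P'$ at least $\eta$. For that selection,
$$L(P)K(P,\rho)\ge(1-r)^nL(P')K(P',\rho),\qquad L(P)\le(1+r\Lambda)^nL(P').$$
So $u(1-u)L$ at $P$ is at least half its value at $P'$, and
$$\int u(1-u)L\,d\Pi\ge\frac{(\eta/2)^a}{2a}\int u(1-u)L\,d\nu^\eta .$$
The left side is $Z$ times the flow from $\mathcal A$ to $\mathcal A^c$. ∎

The next step removes superfluous atoms. For a finite set $W$ put $\sigma(W)=\min_{\theta\in W}\prod_{\theta'\in W\setminus\{\theta\}}|\theta-\theta'|$.

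**Lemma 2.** *There is $C_2$ with the following property. Let $\mathcal R$ be the set of $N$-atom probabilities for which the weights, the distances of the atoms from $\pm M$, and $\sigma$ of the support are all at least $n^{-C_2}$. Then for all $\mathcal A$ and $t$,*
$$\int|\chi-t|L\,d\nu^\circ\le n^C\int_{\mathcal B}L\,d\nu^{\epsilon/3}+n^C\int_{\mathcal R}|\chi-t|L\,d\nu_N .$$

*Proof.* Let $\lambda=1_{[\epsilon,2]}(s)s^{-1}ds\,\alpha(d\theta)$, which has mass $|\lambda|\le C\log n$. On labelled lists of atoms put $\bar\nu=\sum_k\lambda^{\otimes k}/k!$. With $S=\sum s_j$ and $p_j=s_j/S$, we have $\prod(ds_j/s_j)=(dS/S)\,dp/\prod p_j$. Thus $(\log2)\nu^\circ$ is the image of a restriction of $\bar\nu$ to lists with $S\in[1,2]$. Also, the image of $\bar\nu$ on $\{1/2\le S\le3\}$ is at most $(\log6)\nu^{\epsilon/3}$.

*The path.* Start from a list $(s_j,\theta_j)_{j\le k}$ in that restriction. For $|W|\ge2$ let
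$$z_W(\theta)=\sigma(W)\Big/\prod_{\theta'\in W\setminus\{\theta\}}(\theta-\theta'),\qquad\theta\in W.$$
Then $\max|z_W|=1$, and $\sum z_W(\theta)g(\theta)$ is $\sigma(W)$ times the divided difference of $g$ on $W$. Proceed in rounds.

- If more than $N$ atoms remain, let $W$ consist of the $N+1$ with smallest labels (first type).
- Otherwise let $W$ be the whole support. If $\sigma(W)<n^{-C_0}\epsilon$, use this $W$ (second type). If not, stop.

In each round choose $z=\pm z_W$ so that $\sum z_j/s_j\le0$, where the $s_j$ are the *original* weights. Move the current weights in direction $z$ until a decreasing weight reaches $\epsilon$, and delete that atom, breaking ties by label. The length of the move is at most 2. Record the states at lengths $0,\epsilon,2\epsilon,\dots$ in each round, and also the final state. Consecutive recorded states are neighbours.

By (3) and (4), $|\sum_jz_jk_i(\theta_j)|\le\epsilon$ in both types of round. The integral of $k_i$ therefore changes by at most $n\Lambda\epsilon$ in total, and $L$ changes by a factor $1+o(1)$.

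*The congestion.* Consider a recorded state with deleted set $E$, where $|E|=r$, and current weights $s'$. Given the order of deletion, the signed length of each completed round is fixed by the requirement that the deleted weight end at $\epsilon$. By induction, it depends only on the locations and on $s_E$.

The order within the rounds of the first type is irrelevant. Indeed, their total displacement annihilates polynomials of degree less than $N$ and equals $\epsilon-s_j$ on the atoms they delete. Otherwise it is carried by the $N$ survivors with smallest labels. These conditions determine it.

There are at most $N$ rounds of the second type, and the unfinished round adds $l\epsilon z_W$ for an integer $|l|\le2/\epsilon$. Hence $s'-s_{E^c}$ is one of at most $5(r+1)^N/\epsilon$ vectors that depend only on $E$, $s_E$ and the locations.

The choice of signs ensures $\sum_{j\notin E}s'_j/s_j\le k$. Since $x\le e^{x-1}$, we get $\prod_{j\notin E}s_j'/s_j\le e^r$. Translate the surviving weights and integrate out the deleted atoms. The images of the starting measure, summed over all recorded states, are then at most
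$$\frac5\epsilon\sum_{r\ge0}\frac{(r+1)^N(e|\lambda|)^r}{r!}\,\bar\nu\le\frac{5e}{\epsilon}\,N!\,e^{e^2|\lambda|}\,\bar\nu\le n^C\bar\nu .$$

*Padding.* Add atoms to the final state until there are $N$. Draw each from $\lambda$ conditioned on $s\le2\epsilon$ and on being at distance at least $M/(4N)$ from $\pm M$ and from the atoms present. Each conditioning event has $\lambda$-mass at least $c$. The result is a neighbour of the final state, lies in $\mathcal R$ for suitable $C_2$, and has image measure at most $n^CC^NN!\,\bar\nu$.

If $\chi$ differs at the start and at the padded state, some recorded state lies in $\mathcal B$. Integrating this statement proves the lemma. ∎

We now pass to moment coordinates. Let $\mathcal M$ be the set of vectors $v=(P(\theta),\dots,P(\theta^D))$, where $P$ ranges over probabilities on $\Theta$, and put $\|v\|^2=\sum_jv_j^2/j!$. For interior $v$, let $[v_j^-,v_j^+]$ be the range of the $j$th moment given the earlier ones. Set
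$$g_j^\pm=|v_j-v_j^\pm|,\qquad g_j=g_j^+\wedge g_j^-,\qquad r_j=g_j^++g_j^- .$$
The following facts are classical [2, 11].

**(M1)** A vector is interior exactly when $v_j^-<v_j<v_j^+$ successively for all $j$. Moreover $r_1=2M$ and $r_{j+1}=2Mg_j^+g_j^-/r_j$. In particular, $Mg_j\le r_{j+1}\le2Mg_j\le Mr_j$.

**(M2)** $g_j^\pm$ is the minimum of $P(Q)$ over polynomials $Q=\mp\prod_{l\le j}(\theta-t_l)$, with all $t_l\in\Theta$, that are nonnegative on $\Theta$.

**(M3)** The moment map is a diffeomorphism from the $N$-atom probabilities on $(-M,M)$ onto the interior of $\mathcal M$, with Jacobian $\prod p_j\prod_{i<j}(\theta_i-\theta_j)^4$. The Hankel determinant satisfies $\prod p_j\prod_{i<j}(\theta_i-\theta_j)^2=\prod_{i<N}g_{2i}^-$.

We identify interior vectors with $N$-atom probabilities. Let $\omega=dv/\prod_jr_j$ be the probability measure under which each moment is uniform on its range given the earlier ones. Put $\mathcal R_\beta=\{\min_jg_j\ge n^{-\beta}\}$. The next three lemmas are proved in Appendices A.1 and A.2.

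**Lemma 3.** (i) *$|g_j^\pm(v)-g_j^\pm(y)|\le\Lambda\sqrt{j!}\,\|v-y\|$, and $\mathcal R_\beta$ is convex.*

(ii) *$\mathcal R\subset\mathcal R_\beta$ for some constant $\beta\ge2$.*

(iii) *For each fixed $\beta$ there is $C$ such that, on $\mathcal R_\beta$, the weights are at least $n^{-C}$, the weights and ordered atoms are $n^C$-Lipschitz in $v$, and $n^{-C}\le d\nu_N/d\omega\le n^C$.*

Straight paths in $\mathcal M$ would be too congested, because the density of $\omega$ is very large near the boundary. We therefore perturb them. Given an interior $v$, a number $\delta\ge0$ and $\xi$ uniform on $[-1/2,1/2]^D$, define $y=y(v,\delta,\xi)$ recursively. Put $\delta_j=\delta\sqrt{j!}$ and $\zeta_j=\delta_j\wedge(r_j(y)/2)$. Let $y_j$ be $\xi_j\zeta_j$ plus the point of $[y_j^-+\zeta_j,\,y_j^+-\zeta_j]$ nearest to $v_j$.

For $\delta=0$ we have $y=v$. For $\delta>0$, the law of $y$ has on its range the $\omega$-density
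$$\prod_{j\le D}\max\{2,\,r_j(y)/\delta_j\}.\tag{6}$$

**Lemma 4.** (i) *$\|y-v\|\le\Lambda\delta$. If $g_j(y)>2\delta_j$, then $|y_j-v_j|\le\delta_j/2$.*

(ii) *$\min_jg_j(y)\ge c^D(1\wedge\delta)$. For each $\beta$ there is $\beta'$ such that $v\in\mathcal R_\beta$ implies $y\in\mathcal R_{\beta'}$, for every $\delta$.*

(iii) *$y$ is $n^C$-Lipschitz in $(v,\delta)$.*

**Lemma 5.** *Let $v^0$ be the moment vector of $P_0$. With probability at least $1-n^{-b}$, we have $\max|x_i|\le T$ and there is a smooth $\ell$ on $\mathcal M$ such that $|\log L(P)-\ell(v(P))|\le1$ for all $P$, and*
$$\frac n\Lambda\|z\|^2\le-\ell''(v)[z,z]\le n\Lambda\|z\|^2,\qquad|\ell'(v^0)[z]|\le\Lambda\sqrt n\,\|z\|$$
*for all $v\in\mathcal M$ and $z\in\mathbb R^D$.*

The main estimate is the following.

**Lemma 6.** *Fix $\beta\ge2$ and let $\mu=e^\ell\omega$. On the event of Lemma 5, for every $\mathcal A$,*
$$\inf_t\int_{\mathcal R_\beta}|\chi-t|\,d\mu\le n^C\mu(\mathcal B\cap\mathcal R_{\beta'}).$$

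*Proof.* Fix one value of $\Lambda\ge e^{\sqrt{\log n}}$ that is valid in Lemmas 3–5.

*A central set.* Let $\mathcal C=\{v\in\mathcal R_\beta:\|v-v^0\|\le4\Lambda^2n^{-1/2}\}$. On $\mathcal R_\beta\setminus\mathcal C$ we have $\ell\le\ell(v^0)-4\Lambda^3$. Apply Lemma 4 with $\delta=1/n$ to an interior point within $1/n$ of $v^0$. The range of $y$ lies in $\mathcal R_2$, and $\ell\ge\ell(v^0)-1$ there. By (6) and $r_j\le2M^j\le C\sqrt{j!}$, this range has $\omega$-measure at least $(Cn)^{-D}$. Since $D\log n=o(\Lambda)$, we obtain $\mu(\mathcal C)\ge\mu(\mathcal R_\beta)/2$. Consequently,
$$\inf_t\int_{\mathcal R_\beta}|\chi-t|\,d\mu\le\frac2{\mu(\mathcal R_\beta)}\iint_{\mathcal S}|\chi(v)-\chi(v')|\,\mu(dv)\mu(dv'),\tag{7}$$
where $\mathcal S$ is the symmetric set of pairs in $\mathcal R_\beta^2$ with at least one member in $\mathcal C$.

*The paths.* For $(v,v')\in\mathcal S$, let $\tau$ be the smallest number $2^ln^{-1/2}$, $l\ge0$, that is at least $\|v-v'\|$. It takes $O(\log n)$ values. For $0\le s\le1$ put
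$$v^{(s)}=(1-s)v+sv',\qquad\delta=s(1-s)\tau\Lambda^{-6},\qquad y^{(s)}=y(v^{(s)},\delta,\xi).$$
This path joins $v$ to $v'$ inside $\mathcal R_{\beta'}$. By Lemmas 3 and 4, there is a uniform grid of at most $n^C$ values of $s$ on which consecutive points are neighbours.

The segment from $v^{(s)}$ to $y^{(s)}$ has length at most $s(1-s)\tau\Lambda^{-5}$ and lies within $6\Lambda^2\tau$ of $v^0$. The gradient of $\ell$ on it is therefore at most $7\Lambda^3n\tau$. Write $R=\ell(v')-\ell(v)$. Strong concavity and $n\tau^2\le1+4n\|v-v'\|^2$ give
$$\ell(y^{(s)})\ge\ell(v)+sR+s(1-s)n\Big(\frac{\|v-v'\|^2}{2\Lambda}-\frac{7\tau^2}{\Lambda^2}\Big)\ge\ell(v)+sR-1.$$

Call $(v,v',s)$ *good* if $s\le(1+R_+)/(2+|R|)$. Either it or $(v',v,1-s)$ is good, and both give the same point of the path. For a good triple put $x=1/(1-s)$. If $s\le1/2$, then $x\le2$ and $-sR\le1$. If $s>1/2$, then $R\ge x-2\ge0$. In both cases,
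$$e^{\ell(v)}\le e^{3-x/2}\,e^{\ell(y^{(s)})}.\tag{8}$$

*The congestion.* Fix $v'$, $\tau$ and a grid point $0<s<1$, so that $\delta\ge n^{-C}$. We bound the $\omega$-density, at a point $y$, of the image of $\omega(dv)\,d\xi$. Since $\|y-v\|\le2s\tau$, Lemma 3(i) gives
$$|g_j^\pm(y)-g_j^\pm(v)|\le\tfrac12\Xi\delta_j,\qquad\Xi=4x\Lambda^7.$$
Let $J$ be the first index with $g_J(y)<\Xi\delta_J$, or $D+1$ if there is none. For $j<J$ we have $r_j(v)\ge r_j(y)/2$. By Lemma 4(i), $v_j$ also lies in an interval of length $x\delta_j$ determined by $y$ and $v'$. The vectors $v$ that can lead to $y$ thus have $\omega$-measure at most $\prod_{j<J}2x\delta_j/r_j(y)$. Multiplying by (6), the density is at most
$$(2x)^D\prod_{j\ge J}\max\{2,\,r_j(y)/\delta_j\}.$$
The factor with $j=J$ is at most $n^C$. For $i\ge1$, (M1) and $\delta_{J+i}\ge\delta_J\sqrt{i!}$ give
$$r_{J+i}(y)/\delta_{J+i}\le2\Xi M^i/\sqrt{i!}\le C\Xi e^{-i}.$$
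The remaining factors therefore have product at most $2^D\exp\{\frac12\log^2(C\Xi)\}$. Because $\log^2\Lambda=O(\log n)$, the density is at most $n^Cx^De^{\log^2x}$.

Finally, $\sup_{x\ge1}x^De^{\log^2x-x/2}\le C(4D)^D\le n^C$. By (8), the image of $\mu(dv)\,d\xi$ over good triples is at most $n^C\mu$. The same holds trivially for $s=0$. In (7), bound $|\chi(v)-\chi(v')|$ by the expected number of grid points of the path in $\mathcal B$. By symmetry, it suffices to count good triples twice. Summing over $s$ and $\tau$ and integrating over $v'$ completes the proof. ∎

*Proof of Theorem 1.* Lemmas 2, 3, 5 and 6 give (5) with $\Upsilon=n^C$ and $\eta=n^{-C}$. Lemma 1 then yields $\gamma_n^{\rm con}\ge n^{-C}$. Given $P$ the $Y_i$ are independent, and $\rho^{-i}$ is a function of $Y_{-i}$. The Efron–Stein inequality therefore gives
$$\mathbb E\operatorname{Var}(F\mid P)\le\sum_i\mathbb E\operatorname{Var}(F\mid P,Y_{-i})\le\sum_i\mathbb E\operatorname{Var}(F\mid\rho^{-i}).$$
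Thus $\gamma_n^{\rm mar}\ge\gamma_n^{\rm con}/n$; a comparison of this kind for finite mixtures appears in [1]. By (2), $\log(1/\min\pi)\le Cn\log n$, which gives the mixing bound for partitions. Drawing $P$ given $\rho$ cannot increase the distance to the posterior. ∎

## 3. A bottleneck in two or more dimensions

Write $\gamma_n=\max(\gamma_n^{\rm con},\gamma_n^{\rm mar})$, and give the probability measures on $\Theta$ the weak topology.

**Theorem 2.** *Let $d\ge2$.*

(i) *Let $P_*$ have finite support in the interior of $\Theta$, and let $b>0$. There are $P_{0,n}\to P_*$, with a bounded number of atoms, such that $\gamma_n\le n^{-b}$ with probability tending to one when the data come from $f_{P_{0,n}}$.*

(ii) *There is a dense $G_\delta$ set of mixing distributions $P_0$, each of which admits a sequence $n_j\to\infty$ such that*
$$\log\gamma_{n_j}/\log n_j\to-\infty\qquad\text{almost surely.}$$
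*For these $P_0$, neither sampler has a polynomial mixing time.*

We describe the construction here and give the proofs in Appendix A.3.

**Example 1.** Write $P_*=\sum_{r=0}^Rp_r\delta_{\theta_r}$, and let $U_0,\dots,U_R$ be the Voronoi cells of its atoms in $\Theta$. Fix an odd $q\ge3$ and put
$$h=n^{-1/(52q)},\qquad w=h^{13q}=n^{-1/4}.$$
On $U_0$ use the coordinates $z=(\theta-\theta_0)/h$, and define
$$A_1=\prod_{i=1}^{6q}(1-z_1/i),\qquad A_2=\prod_{l=0}^q(z_2-l),\qquad A_i=z_i\quad(i\ge3).$$
The *heavy sites* form the common zero set $H$ of $A_1,\dots,A_d$. The *light sites* are $e_l=(0,l,0,\dots,0)$ for $0\le l\le q$. For $\iota\in\{0,1\}$ let
$$\lambda_\iota=\sum_{l\equiv\iota\ (\mathrm{mod}\,2)}\binom ql\delta_{e_l}.$$
These two measures agree on polynomials of degree less than $q$. Obtain $P_0=P_{0,n}$ from $P_*$ by replacing $p_0\delta_{\theta_0}$ with $w\lambda_0$, and spreading the rest of the mass $p_0$ uniformly over $H$.

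The data cannot distinguish $w\lambda_0$ from $w\lambda_1$, since small changes of the heavy atoms absorb the difference. To pass from one to the other, however, the chain must occupy all light sites at once. Each extra atom has to lie on its row with a precision that is a fixed power of $n$.

To make this exact, put $\varphi=(1-2|z-e_q|)_+$, $\psi(P)=P(\varphi)/w$, $\kappa=\log^2n$ and
$$\Delta(P)=\max_r\max_{|\beta|\le26q}\Big|\int_{U_r}(\theta-\theta_r)^\beta\,d(P-P_0)\Big| .$$
From now on, constants may depend on $\alpha$, $P_*$ and $q$.

**Lemma 7.** *For a large enough $C_3$, define*
$$\Omega_\iota=\{\Delta\le C_3n^{-1/2},\ |\psi-\iota|\le\tfrac18\},\qquad\Omega_{\rm mid}=\{\Delta\le\kappa n^{-1/2},\ \tfrac14\le\psi\le\tfrac34\}.$$
*For large $n$ and $\iota\in\{0,1\}$,*
$$\Pi(\Omega_\iota)\ge n^{-C},\qquad\Pi(\Omega_{\rm mid})\le n^{1+a/2-(q+1)/104}\,\Pi(\Omega_\iota).$$

## 4. Concluding remarks and open questions

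On the line, the unmodified samplers take polynomial time even when the mixing distribution has infinite support. No warm start, separation condition, tempering or split–merge move is needed. In higher dimensions, distinct sparse representations of nearly the same density can be separated by a barrier of arbitrarily high polynomial order. This occurs in a correctly specified model and on unlabelled partitions, so it is unrelated to label switching.

The exponent in Theorem 1 is not optimized, and both theorems are asymptotic. They assume a known variance and a compactly supported base measure. Natural further questions are the best exponent on the line, the case of a Gaussian base measure, and whether Theorem 2(ii) can occur for a smooth mixing density.

## Appendix

### A.1. Proofs of the lemmas on moment spaces

The number $\binom jiM^{j-i}$ bounds the coefficient of $\theta^i$ in $\prod_{l\le j}(\theta-t_l)$ when all $t_l\in\Theta$. It also bounds the divided differences of order $i$ of $\theta^j$ on $\Theta$. For $j\le D$,
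$$\sum_{i\le j}\binom jiM^{j-i}\sqrt{i!}=\sqrt{j!}\sum_{l\le j}\frac{M^l}{l!}\sqrt{\frac{j!}{(j-l)!}}\le e^{M\sqrt j}\sqrt{j!}\le\Lambda\sqrt{j!}.\tag{9}$$

*Proof of Lemma 3.* By (M2), $g_j^\pm$ is a minimum of affine functions. Together with (9), this gives (i).

For $j=D$, the polynomials in (M2) have the form $(M\mp\theta)Q_1^2$, with $Q_1$ monic of degree $N-1$. Put $\sigma_j=\prod_{l\ne j}(\theta_j-\theta_l)$. Since $\sum_jQ_1(\theta_j)/\sigma_j=1$, we have $\max_j|Q_1(\theta_j)|\ge\min_j|\sigma_j|/N$. So $g_D\ge n^{-C}$ on $\mathcal R$. By (M1), $g_j\ge c^Dg_D$, which proves (ii).

Conversely, taking $Q_1=\prod_{l\ne j}(\theta-\theta_l)$ gives $g_D\le p_j(M-|\theta_j|)\sigma_j^2$. Hence $p_j$ and $|\sigma_j|$ are at least $n^{-C}$ on $\mathcal R_\beta$. The Hermite interpolation basis for the values and derivatives at the atoms then has coefficients at most $n^C$. For $Q=\sum_{i\le D}a_i\theta^i$, a variation of the measure satisfies
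$$\sum_j\big(\dot p_jQ(\theta_j)+p_j\dot\theta_jQ'(\theta_j)\big)=\sum_{i\ge1}a_i\dot v_i.$$
Applying this to the Hermite basis bounds the derivative of the inverse moment map by $n^C$. Convexity of $\mathcal R_\beta$ gives the Lipschitz claim.

Finally, (M1) and (M3) give
$$\frac{d\nu_N}{d\omega}=\frac{\prod_jr_j}{\prod_{i<N}(g_{2i}^-)^2}\prod_{j\le N}\frac{d\alpha}{d\theta}(\theta_j)=(2M)^N\prod_{i<N}\frac{g_{2i}^+}{g_{2i}^-}\prod_{j\le N}\frac{d\alpha}{d\theta}(\theta_j).$$
The product of the ratios $g_{2i}^+/g_{2i}^-$ lies between $\prod_{j<D}g_j^+g_j^-/r_j^2$ and its reciprocal. That product equals $r_D/(2M)^D\ge n^{-C}$. ∎

*Proof of Lemma 4.* Call $j$ *free* if $y_j^-+\delta_j\le v_j\le y_j^+-\delta_j$. For free $j$ we have $|y_j-v_j|\le\delta_j/2$. If $v_j<y_j^-+\delta_j$, then $g_j^-(y)\le2\delta_j$, and symmetrically at the upper end. This proves the second claim of (i), and also the first when all indices are free.

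Otherwise let $J$ be the first index that is not free, say $v_J<y_J^-+\delta_J$. Let $P_v$ and $P_y$ be the corresponding measures, and let $Q=\prod_{l\le J}(\theta-t_l)$ attain $g_J^-(y)$. Then $P_y(Q)\le2\delta_J$. By (9),
$$P_v(Q)\le v_J-y_J^-+\Lambda\delta_J\le(1+\Lambda)\delta_J.$$
For $j\ge J$, expand $\theta^j$ by Newton interpolation at $t_1,\dots,t_J$. By (9), the basis polynomial of degree $i<J$ has integral at most $\Lambda\delta_i$ in absolute value against $P_y-P_v$. The remainder is at most $\binom jJM^{j-J}Q$ in absolute value. Thus
$$|y_j-v_j|\le\Lambda\sum_{i\le J}\binom jiM^{j-i}\delta_i,$$
and another use of (9) proves (i).

The first claim of (ii) follows by induction from $g_j(y)\ge\zeta_j/2$ and $r_{j+1}\ge Mg_j$. For the second, use (i) and Lemma 3(i) when $\delta$ is below a sufficiently small power of $n$, and the first claim otherwise.

For (iii), $y_j$ is a Lipschitz function of $(v_j,\delta_j,y_j^-,y_j^+)$, with an absolute constant. By (M2), changes of size $b_i$ in the earlier coordinates change $y_j^\pm$ by at most $\sum_{i<j}(DM)^{j-i}b_i$. Induction bounds the overall Lipschitz constant by $(CD)^{CD}\le n^{C'}$. ∎

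### A.2. The likelihood in moment coordinates

*Proof of Lemma 5.* Let $\mathsf H_j$ be the Hermite polynomials orthonormal in $L^2(\phi)$, and put
$$R_v(x)=1+\sum_{j=1}^D\frac{v_j}{\sqrt{j!}}\mathsf H_j(x),\qquad\ell(v)=\sum_i\log R_v(x_i).$$
The function $R_{v(P)}$ is the $P$-integral of the Taylor polynomial of $e^{x\theta-\theta^2/2}$ of degree $D$. By (3) and (4), it is within $\epsilon$ of $f_P/\phi$ on $[-T,T]$. This gives the approximation of $\log L$, and also $\Lambda^{-1}\le R_v(x_i)\le\Lambda$.

Cauchy's estimate with radius $\sqrt j$ gives $|\mathsf H_j(x)|\le e^{|x|\sqrt D+D/2}$ for $j\le D$. Therefore $\bar{\mathsf H}_j=\mathsf H_j1_{[-T,T]}$ is bounded by $n^{o(1)}$. By Cauchy–Schwarz,
$$\int_{|x|>T}\mathsf H_j^2\phi\le2e^{5D}n^{-C_*^2/4}\le n^{-2}.$$
Since $\Lambda^{-1}\le f_{P_0}/\phi\le\Lambda$ on $[-T,T]$, the matrix $(\int\bar{\mathsf H}_j\bar{\mathsf H}_lf_{P_0})$ has spectrum in $[\Lambda^{-1}/2,\Lambda]$. By Hoeffding's inequality, its empirical version is entrywise within $n^{-1/3}$ of it, outside an event of probability $\exp(-n^{1/3-o(1)})$. The Hessian bounds now follow from
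$$-\ell''(v)[z,z]=\sum_iR_v(x_i)^{-2}\Big(\sum_j\frac{z_j}{\sqrt{j!}}\mathsf H_j(x_i)\Big)^2 .$$

The variables $(\bar{\mathsf H}_j\phi/f_{P_0})(x_i)$ have mean at most $1/n$ in absolute value, variance at most $\Lambda$, and absolute value at most $n^{o(1)}$. By Bernstein's inequality, all $D$ of their sums are at most $\Lambda\sqrt n$ in absolute value, outside an event of probability $e^{-c\log^2n}$. Replacing $f_{P_0}/\phi$ by $R_{v^0}$ changes each sum by at most 1. This gives the gradient bound. All estimates are uniform in $P_0$. ∎

### A.3. Proofs of the results in Section 3

*Proof of Lemma 7.* For a fixed polynomial $g(z)$ of degree at most $26q$, put $t(g)=wh^{13q-\deg g}=n^{-1/2}h^{-\deg g}$. For any finite measure $G$,
$$\Big|\int_{U_0}g\,d(G-P_0)\Big|\le C\sqrt n\,\Delta(G)\,t(g).\tag{10}$$
Let $\mathcal G_0$ be the set of monomials $z^\beta$ with $\beta_i<\deg A_i$ for all $i$. Put
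$$\mathcal G=\mathcal G_0\cup A_1\mathcal G_0\cup\dots\cup A_d\mathcal G_0,\qquad\mathcal G'=\{A_1A_iz_2^l:2\le i\le d,\ 0\le l\le q\}.$$
We use three algebraic facts. The first follows from division in each variable, and the other two from Vandermonde determinants.

- Every polynomial is a combination of members of $\mathcal G$ and of multiples $A_iA_jg$, none of larger degree than the polynomial.
- The values and first derivatives of $\mathcal G$ on $H$ form an invertible matrix. The degrees in $\mathcal G$ are less than $13q$.
- The members of $\mathcal G'$ vanish on $H$ together with their gradients. Their derivatives in $z_2,\dots,z_d$ at the light sites form an invertible matrix. Their degrees are at most $8q+1$.

Let $G$ be the gamma process. The upper and lower bounds will share the factor
$$v_n=h^{d|H|}\,n^{-R(d+1)/2}\prod_{g\in\mathcal G}t(g).$$

*Lower bound.* Require that $G$ consist of a remainder of mass at most $n^{-1/2}$ and a measure $G'$ with the following atoms.

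- For each $r\ge1$, one atom has weight and location within $n^{-1/2}$ of $(p_r,\theta_r)$.
- For each $l\equiv\iota$, one atom has weight within $wh^q$ of $w\binom ql$. It has $|z_1|\le h^q$, and its other coordinates are within $h^{7q}$ of those of $e_l$.
- One atom lies near each heavy site, and $|\int_{U_0}g\,d(G'-P_0)|\le t(g)$ for all $g\in\mathcal G$.

Fix the light atoms. By the inverse function theorem, the last condition holds on a set of heavy weights and $z$-locations of volume at least $c\prod_{\mathcal G}t(g)$, all within $O(w)$ of those of $P_0$.

We check that every multiple $A_iA_jg$ has integral $O(t(A_iA_jg))$ against $G'-P_0$ on $U_0$. The heavy atoms contribute $O(w^2)=O(n^{-1/2})$, which is small enough. For $A_1^2g$, the light atoms contribute $w(\lambda_\iota-\lambda_0)(g)+O(wh^q)=O(wh^{q-\deg g})$. For $A_1A_ig$ with $i\ge2$ they contribute $O(wh^{7q})$, and for $A_iA_jg$ with $i,j\ge2$ they contribute $O(wh^{14q})$. All these are within the required bounds.

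Hence $\Delta(G)=O(n^{-1/2})$, and the normalization of $G$ lies in $\Omega_\iota$. The atoms of $G'$ are exactly those of weight above $n^{-1/2}$, so the Mecke formula gives
$$\Pi(\Omega_\iota)\ge c\,n^{-a/2}\,v_n\,h^{(q+1)[d+2q+7q(d-1)]/2}.\tag{11}$$

*Intermediate measures occupy every site.* Take any sequence $P\in\Omega_{\rm mid}$ with $n\to\infty$, and put $\hat P=w^{-1}A_1^2P$ on $U_0$. By (10), for $i\ge2$ and $0\le l<q$,
$$\hat P(z_1^2)\le C\kappa h^{q-2},\qquad\int_{U_0}A_i^2\,dP\le C\kappa wh^{11q-2},\qquad\hat P(z_2^l)=\lambda_0(z_2^l)+O(\kappa h).$$
Fix a small $\delta>0$. We claim that the $\hat P$-integral of $(1+|z_2|)^{q-1}$ outside the sup-norm $\delta$-neighbourhoods of the light sites tends to zero. Split this region in three.

- Where $|z_1|>h^{-3/4}$, use $|z_2|\le C/h$. The contribution is at most $C\kappa h^{1/2}$.
- Where $|z_1|\le h^{-3/4}$ and $(z_2,\dots,z_d)$ is $\delta$-far from every $(l,0,\dots,0)$, we have $A_1^2\le Ch^{-9q}$ and $(1+|z_2|)^{q-1}\le C_\delta\sum_{i\ge2}A_i^2$. The contribution is at most $C_\delta\kappa h^{2q-2}$.
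- On the rest, $z_2$ is bounded and $|z_1|\ge\delta$. The contribution is at most $C_\delta\kappa h^{q-2}$.

Every weak limit of $\hat P$ is therefore carried by the light sites and has the same moments of order less than $q$ as $\lambda_0$. It equals $(1-s)\lambda_0+s\lambda_1$, with $s=\lim\psi(P)\in[1/4,3/4]$.

Likewise $\int_{U_0}\sum_iA_i^2\,dP\to0$, and each $g\in\mathcal G_0$ satisfies $|g|\le C_\delta\sum_iA_i^2$ away from the heavy sites. By (10) for $\mathcal G_0$, the mass near each heavy site tends to $p_0/|H|$.

So for large $n$, every $P\in\Omega_{\rm mid}$ has mass at least $cw$ within $\delta$ of each light site. It has mass at least $c$ within $\delta$ of each heavy site, and in each $U_r$.

*Upper bound.* By stick breaking, the $\lceil\kappa\rceil$ largest atoms carry all but $1/n$ of the mass, outside an event of probability at most $\mathbb P(\mathrm{Poisson}(a\log n)\ge\kappa)\le e^{-\kappa}$. Off that event, each light neighbourhood contains an atom of weight at least $cw/\kappa$. Each heavy neighbourhood, and each $U_r$ with $r\ge1$, contains one of weight at least $c/\kappa$.

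At the price of a factor $C\sqrt n$, we may also impose the independent event $|G(\Theta)-1|\le n^{-1/2}$. Then $\Delta(G)\le C\kappa n^{-1/2}$. We bound the probability by the expected number of choices of these atoms, using the Mecke formula.

Freeze the remainder of $G$, and also the weights and first coordinates of the light atoms. For each heavy atom use the variables $s$ and $s(z-\text{site})$. For each light atom use $s(z_i-(e_l)_i)$, $i\ge2$. These variables range over a convex set. On it, the derivative of the map to $(\int_{U_0}g\,dG)_{g\in\mathcal G\cup\mathcal G'}$ is within $O(\delta)$ of a fixed invertible block triangular matrix. For small $\delta$, the map is thus injective with Jacobian bounded below. By (10), the admissible variables have volume at most
$$\kappa^C(wh^{5q-1})^{(q+1)(d-1)}\prod_{g\in\mathcal G}t(g).$$

In these variables, the intensity of a heavy atom is at most $\kappa^Ch^d$. That of a light atom is at most $\kappa^Ch^dw^{-(d-1)}$ times $dz_1\,ds/s$, and the latter integrates to $O(\log n)$. For the atom in $U_r$, $r\ge1$, the vector $(s,s\theta)$ is confined to a box of side $C\kappa n^{-1/2}$. Altogether,
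$$\Pi(\Omega_{\rm mid})\le\kappa^C\sqrt n\;v_n\,h^{(q+1)[d+(5q-1)(d-1)]}+e^{-\kappa}.\tag{12}$$
The exponent of $h$ in (12) exceeds that in (11) by
$$\frac{q+1}2\,\big[d+(3q-2)(d-1)-2q\big]\ge\frac{q(q+1)}2,$$
where we used $d\ge2$. Since $h^{q(q+1)/2}=n^{-(q+1)/104}$, the lemma follows. ∎

*Proof of Theorem 2.* For (i), choose an odd $q$ with $(q+1)/104>b+4+a/2$.

*From the prior to the posterior.* Put $I(\Omega)=\int_\Omega L(P)/L(P_0)\,\Pi(dP)$, so that $\mathbb EI(\Omega)=\Pi(\Omega)$. We first discard $\{\Delta>\kappa n^{-1/2}\}$.

Let $W=|\theta-\theta_0|^{26q}\prod_{r\ge1}|\theta-\theta_r|^2$. Then $P_0(W)\le Cn^{-1/2}$. By interpolation of Taylor expansions at the $\theta_r$, each function $1_{U_r}(\theta-\theta_r)^\beta$ is within $CW$ of a fixed polynomial. Hence $\{\Delta>\kappa n^{-1/2}\}$ is covered by boundedly many convex sets
$$\Omega=\{P:(P-P_0)(g)\ge c\kappa n^{-1/2}\},$$
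with $g$ a fixed polynomial in $\theta$.

Each such $g$ has a polynomial unbiased estimator. By Cauchy–Schwarz, $\int\sqrt{f_Pf_{P_0}}\le1-c\kappa^2/n$ on $\Omega$. As in [23], adding an observation multiplies $I(\Omega)$ by $f_{\bar P}/f_{P_0}$ at that observation, where $\bar P\in\Omega$ depends only on earlier data. Thus $\mathbb EI(\Omega)^{1/2}\le e^{-c\kappa^2}$.

On $\Omega_\iota$, Taylor expansion in each cell, with remainder of order $26q$, gives
$$|f_P-f_{P_0}|(x)\le Cn^{-1/2}\phi(x)e^{C|x|}.$$
Since $f_P\ge c\,\phi\,e^{-C|x|}$, the Kullback–Leibler divergence of $f_{P_0}$ from $f_P$ is $O(1/n)$. Hence $\mathbb E[\log(L(P_0)/L(P))]_+\le C$. The inequalities of Jensen and Markov give $I(\Omega_\iota)\ge\Pi(\Omega_\iota)/n$ with probability $1-O(1/\log n)$.

Markov's inequality also gives $I(\Omega_{\rm mid})\le n\Pi(\Omega_{\rm mid})$ and $Z/L(P_0)\le n$, with probability at least $1-2/n$. By Lemma 7, with probability tending to one,
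$$m_n:=\min_\iota\Pi_n(\Omega_\iota)\ge n^{-C},\qquad\Pi_n\big(\tfrac14\le\psi\le\tfrac34\big)\le n^{-b-1}m_n.\tag{13}$$
We may also assume $\max|x_i|\le C\sqrt{\log n}$.

*From the posterior to the chains.* Let $F(\rho)=(nw)^{-1}\sum_{B\in\rho}|B|\alpha_B(\varphi)$. The density of $\alpha_B$ is within a constant factor of a normal density with covariance $|B|^{-1}I$, truncated to the cube. So the centred $L^m$ norms of $\theta_B$ are at most $C_m|B|^{-1/2}$.

The function $\varphi$ is bounded and $2/h$-Lipschitz in $\theta$. Given $\rho$, apply the Marcinkiewicz–Zygmund inequality to the locations, and to the exponential variables representing the $q_i$ in (1). This gives
$$\|\psi(P)-F(\rho)\|_{L^m}\le\frac{C_m}{hw\sqrt n}\le C_mn^{-1/5}\qquad\text{for every }m\ge2.$$
Hence $|\psi(P)-F(\rho)|>1/8$ has posterior probability smaller than every power of $n$.

Moreover, for nonempty $B$,
$$|\alpha_{B\cup\{i\}}(\varphi)-\alpha_B(\varphi)|=\frac{|\operatorname{Cov}_{\alpha_B}(\varphi,k_i)|}{\alpha_B(k_i)}\le n^{o(1)}|B|^{-1/2}.$$
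So one marginal step changes $F$ by at most $n^{-1/4+o(1)}$.

Take $\mathcal A=\{F\le1/2\}$. By (13), both $\mathcal A$ and its complement have probability at least $m_n/2$. In a stationary step of either sampler, draw $P$ given the current partition. Outside the negligible event above, a crossing from $\mathcal A$ to $\mathcal A^c$ forces $1/4\le\psi(P)\le3/4$. Both conductances are therefore at most $4n^{-b-1}$, which proves (i).

For (ii), let
$$\mathcal U_j=\bigcup_{n\ge j}\big\{P_0:\ \mathbb P_{P_0}(\gamma_n\le n^{-j})>1-2^{-j}\big\}.$$
For fixed $n$, the law of the sample is continuous in $P_0$ in total variation, so $\mathcal U_j$ is open. It is dense by (i). By Baire's theorem, $\bigcap_j\mathcal U_j$ is a dense $G_\delta$ set. For $P_0$ in this set, choose $n_j\ge j$ from the definition of $\mathcal U_j$ and apply the Borel–Cantelli lemma. ∎

## References

[1] Ascolani, F., Manildo, P. and Zanella, G. A fast non-reversible sampler for Bayesian mixture models. arXiv:2510.03226.

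[2] Dette, H. and Studden, W.J. (1997). *The Theory of Canonical Moments with Applications in Statistics, Probability, and Analysis*. Wiley.

[3] Escobar, M.D. and West, M. (1995). Bayesian density estimation and inference using mixtures. *J. Amer. Statist. Assoc.* **90** 577–588.

[4] Favaro, S., Guglielmi, A. and Walker, S.G. (2012). A class of measure-valued Markov chains and Bayesian nonparametrics. *Bernoulli* **18** 1002–1030.

[5] Feigin, P.D. and Tweedie, R.L. (1989). Linear functionals and Markov chains associated with Dirichlet processes. *Math. Proc. Cambridge Philos. Soc.* **105** 579–585.

[6] Franzolini, B. and Gaffi, F. (2026). Complexity bounds for Dirichlet process slice samplers. arXiv:2602.00878.

[7] Guglielmi, A. and Tweedie, R.L. (2001). Markov chain Monte Carlo estimation of the law of the mean of a Dirichlet process. *Bernoulli* **7** 573–592.

[8] Heinrich, P. and Kahn, J. (2018). Strong identifiability and optimal minimax rates for finite mixture estimation. *Ann. Statist.* **46** 2844–2870.

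[9] Ishwaran, H. and James, L.F. (2001). Gibbs sampling methods for stick-breaking priors. *J. Amer. Statist. Assoc.* **96** 161–173.

[10] Jonasson, J. (2026). The mixing time of mean-field Gibbs–Ornstein–Uhlenbeck processes. arXiv:2610.08103.

[11] Karlin, S. and Studden, W.J. (1966). *Tchebycheff Systems*. Interscience.

[12] Killip, R. and Nenciu, I. (2004). Matrix models for circular ensembles. *Int. Math. Res. Not.* **2004** 2665–2701.

[13] Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge Univ. Press.

[14] Levin, D.A. and Peres, Y. (2017). *Markov Chains and Mixing Times*, 2nd ed. Amer. Math. Soc.

[15] MacEachern, S.N. (1994). Estimating normal means with a conjugate style Dirichlet process prior. *Comm. Statist. Simulation Comput.* **23** 727–741.

[16] Mou, W., Ho, N., Wainwright, M.J., Bartlett, P.L. and Jordan, M.I. (2019). Sampling for Bayesian mixture models: MCMC with polynomial-time mixing. arXiv:1912.05153.

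[17] Nakano, F., Trinh, H.D. and Trinh, K.D. (2026). The spectral measures of random Jacobi matrices related to beta ensembles at high temperature and Dirichlet processes. arXiv:2601.13674.

[18] Neal, R.M. (2000). Markov chain sampling methods for Dirichlet process mixture models. *J. Comput. Graph. Statist.* **9** 249–265.

[19] Petrone, S., Roberts, G.O. and Rosenthal, J.S. (1998). A note on convergence rates of Gibbs sampling for nonparametric mixtures. Preprint version, probability.ca/jeff/ftpdir/diric.pdf.

[20] Roberts, G.O. and Rosenthal, J.S. (2002). One-shot coupling for certain stochastic recursive sequences. *Stochastic Process. Appl.* **99** 195–208.

[21] Sinclair, A. (1992). Improved bounds for mixing rates of Markov chains and multicommodity flow. *Combin. Probab. Comput.* **1** 351–370.

[22] Tosh, C. and Dasgupta, S. (2014). Lower bounds for the Gibbs sampler over mixtures of Gaussians. In *Proc. 31st International Conference on Machine Learning*.

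[23] Walker, S.G. (2004). New approaches to Bayesian consistency. *Ann. Statist.* **32** 2028–2043.

[24] Walker, S.G. (2007). Sampling the Dirichlet mixture model with slices. *Comm. Statist. Simulation Comput.* **36** 45–54.

[25] Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* **48** 1981–2007.
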